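\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\tr}[2]{\mathrm{tr}_{#1}\,{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\oorb}{\omega_{\mathrm{orb}}}
\newcommand{\oeuc}{\omega_{\mathrm{Eucl}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ddt}[1]{\frac{\partial #1}{\partial t}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\centerline{\bf \Large A short proof that the K\"ahler-Ricci flow contracts exceptional divisors}

\bigskip
\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} \ Song and Weinkove proved that, under a cohomological condition, the K\"ahler-Ricci flow contracts disjoint divisors $\mathbb{P}^{n-1}$ with normal bundle $\mathcal{O}(-k)$ to orbifold points and continues on the orbifold. From both sides of the singular time, the Gromov-Hausdorff limit is the metric completion of the limiting K\"ahler metric. We give a short proof of the whole theorem. A single radial estimate shows that the limiting potential is H\"older continuous, and comparison with translates carries this continuity past the singular time. The proof needs no Ko{\l}odziej-type estimates and no estimate on the size of the divisors.

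\bigskip

\section{Introduction}

On a compact K\"ahler manifold whose canonical bundle is not nef, the K\"ahler-Ricci flow becomes singular in finite time. The program of Song and Tian \cite{SoT2} predicts that, as long as the volume does not collapse, the flow performs a birational surgery at such a time and then continues, with no jump in the Gromov-Hausdorff topology.

The basic example is the contraction of a divisor to a point. Self-similar models were constructed by Feldman-Ilmanen-Knopf \cite{FIK}. Song and Weinkove treated symmetric metrics in \cite{SW1}, ordinary blow-downs in \cite{SW2}, and blow-downs to orbifold points in \cite{SW3}, where they also identified the limit with a metric completion. The purpose of this paper is to give a simpler proof of the main theorem of \cite{SW3}.

To state it, let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n\ge 2$, and let $\omega(t)$, with associated metric $g(t)$, be the maximal solution of
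\begin{equation}\label{krf}
\ddt{}\omega=-\Ric(\omega),\qquad \omega|_{t=0}=\omega_0 .
\end{equation}
By \cite{TZ} it is defined on $[0,T)$, where $T$ is the supremum of the times at which $[\omega_0]+tc_1(K_X)$ is K\"ahler. Let $\mathbb{Z}_k$ act on $\mathbb{C}^n$ through scalar multiplication by $k$th roots of unity. We say that $\pi:X\to Y$ \emph{blows down a $(-k)$ exceptional divisor $E$ to the point $y$} if, over a neighborhood of $y$, it is the standard map $\mathcal{O}_{\mathbb{P}^{n-1}}(-k)\to\mathbb{C}^n/\mathbb{Z}_k$ contracting the zero section $E$. The case $k=1$ is allowed.

\begin{theorem}[Song-Weinkove {\cite[Theorem 1.1]{SW3}}]\label{main}
Let $\pi:X\to Y$ blow down disjoint $(-k_i)$ exceptional divisors $E_i$ to points $y_i$, $i=1,\dots,p$, of a compact K\"ahler orbifold $Y$ with no other orbifold points. Use $\pi$ to identify $X\setminus\bigcup E_i$ with $Y'=Y\setminus\{y_1,\dots,y_p\}$. Suppose that
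\begin{equation}\label{condition}
[\omega_0]+Tc_1(K_X)=[\pi^*\oorb]
\end{equation}
for a smooth orbifold K\"ahler metric $\oorb$ on $Y$. Then:
\begin{enumerate}
\item[(i)] $g(t)$ converges in $C^\infty_{\mathrm{loc}}(Y')$ to a K\"ahler metric $g_T$ as $t\to T^-$.
\item[(ii)] The distance function $d_{g_T}$ of $(Y',g_T)$ extends in exactly one way to a metric $d_T$ on $Y$ inducing the topology of $Y$. The space $(Y,d_T)$ is compact and is the completion of $(Y',d_{g_T})$.
\item[(iii)] As $t\to T^-$, the Gromov-Hausdorff limit of $(X,g(t))$ is $(Y,d_T)$.
\item[(iv)] There is a maximal smooth orbifold K\"ahler-Ricci flow $g(t)$ on $Y$, defined for $T<t<T_Y\le\infty$, which converges to $g_T$ in $C^\infty_{\mathrm{loc}}(Y')$ as $t\to T^+$. It is uniquely determined by $g_0$.
\item[(v)] As $t\to T^+$, the Gromov-Hausdorff limit of $(Y,g(t))$ is $(Y,d_T)$.
\end{enumerate}
\end{theorem}

As in \cite{SW3}, $\pi^*\oorb$ is understood as a current, and uniqueness in (iv) is among flows whose potentials are continuous up to time $T$. The precise statement is Proposition \ref{propflow}.

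The proof has three main steps, all carried out in a uniformizing chart at $y_i$.
\begin{enumerate}
\item On each complex line through the origin, the maximum principle bounds the Laplacian of the potential of $g_T$ by $C/|z|$. Linear theory in one complex variable, followed by interpolation, shows that the potential is H\"older continuous.
\item After time $T$ the local potential solves $\dot u=\log\det(u_{i\ov j})$. This equation is invariant under translations, so the H\"older bound persists.
\item A H\"older bound on a potential gives a H\"older bound on distances. This proves (ii) and (v) together, and (iii) follows on using the radial estimate once more.
\end{enumerate}

These steps replace the three longest arguments of \cite{SW3}. There, (ii) is proved by applying Stokes' theorem to a specially constructed $3$-chain meeting the divisor. Part (iv) uses degenerate Monge-Amp\`ere equations and extensions of Ko{\l}odziej's continuity and stability theorems \cite{Kol1,Kol2}. Part (v) requires a second construction of the flow on $Y$, as a limit of perturbed flows on $X$, with new second order estimates and a second uniqueness theorem. None of this is needed here.

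Several of our ingredients come from earlier work, although we include their proofs. Lemma \ref{lemmac2} combines Tsuji's barrier \cite{Ts,TZ} with the time weight of Song-Tian \cite{SoT2}. Lemma \ref{lemmaradial} and its proof are a weak form of the radial estimate of \cite{SW2,SW3}; see also \cite{Sh}. Comparison with translates goes back to Walsh \cite{W} and Bedford-Taylor \cite{BT} in the elliptic case. Step 3 is due to Y. Li \cite[Section 4]{Li}.

The closest earlier arguments are those of Guo \cite{G} and Deruelle-Guedj-Guenancia-Zeriahi \cite{DGGZ}. For blow-ups along submanifolds, Guo proved that the limiting potential is H\"older continuous and applied Li's argument at time $T$. His proof of H\"older continuity passes through a refined second order estimate, a distance estimate on $X$ and a gradient estimate for $(T-t)\dot\varphi+\varphi$. In \cite{DGGZ}, Gromov-Hausdorff convergence of a twisted flow to certain singular initial data is derived from Li's estimate and Ko{\l}odziej's H\"older theorem \cite{Kol3}. Our contribution is that, in the setting of Theorem \ref{main}, the elementary Steps 1 and 2 supply these H\"older bounds. We also mention that Li-Zhang \cite{LZ1,LZ2} and Jian-Song \cite{JS} have recently extended (ii) and (iii) to general noncollapsing finite time singularities. Their work rests on much deeper tools, including heat kernel estimates, the spacetime completion of a Ricci flow and a Type I bound for the scalar curvature.

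Besides the maximum principle, linear elliptic estimates \cite{GT} and removal of point singularities for bounded harmonic and plurisubharmonic functions, the proof uses only the three standard facts listed at the start of Section \ref{sectaway}.

\section{The local model and reference forms}\label{sectlocal}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\ov\partial$ and $\omega=\frac{\sqrt{-1}}{2\pi}g_{i\ov j}dz^i\wedge d\ov{z^j}$, so that $\Ric(\omega)=-dd^c\log\det(g_{i\ov j})$. The letters $C,c$ denote positive constants, independent of $t$, which may change from line to line.

Let $B_s\subset\mathbb{C}^n$ be the ball of radius $s$ about $0$, and put $B=B_1$. Fix uniformizing charts at the points $y_i$, defined near $\ov B$ and with disjoint images. Every local construction below is made in each of these charts, and we write $k$ for $k_i$. Tensors on $Y'$ are lifted to $\ov B\setminus\{0\}$ without change of notation. Set
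\[
r=|z|,\qquad \oeuc=dd^cr^2,\qquad V=\sum_j z^j\frac{\partial}{\partial z^j}.
\]

Write $\oorb=dd^c\rho$ in the chart, with $\rho$ smooth and $\mathbb{Z}_k$-invariant. After subtracting the pluriharmonic part of its second order Taylor polynomial, and then shrinking and rescaling the chart, we may assume that $\rho(0)=0$ and $\rho>0$ on $\ov B\setminus\{0\}$. Choose a smooth convex nondecreasing function $\mu(s)\ge s$ which is constant near $s=0$ and equals $s$ for $s\ge\frac12\min_{\partial B}\rho$. Then $f=\rho-\mu(\rho)\le0$ extends by zero to a smooth orbifold function on $Y$, and
\begin{equation}\label{theta}
\theta:=\oorb-dd^cf\ge0,
\end{equation}
since $\theta=dd^c\mu(\rho)$ in the chart. The form $\theta$ vanishes near each $y_i$. It is therefore also a smooth form on $X$, where it represents $[\pi^*\oorb]$.

\begin{lemma}\label{lemmalocal}
On $\ov B\setminus\{0\}$ we have $|V|^2_{g_0}\le Cr^{2k}$ and
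\[
c\,r^{2k-2}\oeuc\le\omega_0\le C(\oeuc+dd^c\log r^2)\le 2Cr^{-2}\oeuc .
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to consider points at which $|z^1|=\max_j|z^j|$. These lie in a compact subset of the chart of $X$ with coordinates $\zeta^1=(z^1)^k$ and $\zeta^j=z^j/z^1$, $j\ge2$. On that set $g_0$ is comparable to $\sum_j|d\zeta^j|^2$, and $|z^1|$ is comparable to $r$. The lemma follows from the formulas
\[
V=k\zeta^1\frac{\partial}{\partial\zeta^1},\qquad d\zeta^1=k(z^1)^{k-1}dz^1,\qquad dz^j=z^1d\zeta^j+\zeta^jdz^1\quad(j\ge2),
\]
and
\[
0\le dd^c\log\Big(1+\sum_{j\ge2}|\zeta^j|^2\Big)=dd^c\log r^2\le r^{-2}\oeuc. \qedhere
\]
\end{proof}

Fix a radial cut-off function $0\le\chi\le1$, equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. Define $\sigma\le0$ on $Y'$ to be $a\chi\log r^2$ in the charts and zero elsewhere. We fix $a>0$ so small that
\begin{equation}\label{barrier}
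\oorb+dd^c\sigma\ge c\,(\omega_0+\oorb)\quad\text{on }Y'.
\end{equation}
Indeed, on $B_{1/4}\setminus\{0\}$ this follows from Lemma \ref{lemmalocal}, and on the remaining compact part of $Y'$ the form $dd^c\sigma$ is $O(a)$.

\section{Estimates away from the divisors}\label{sectaway}

Let $\Box=\ddt{}-g^{i\ov j}\partial_i\partial_{\ov j}$ be the heat operator of a K\"ahler-Ricci flow. We use the following standard facts. On an orbifold, the first two are applied in uniformizing charts.
\begin{enumerate}
\item[(A)] If $\hat\omega$ is a fixed K\"ahler metric, and $G$ is either $\log\tr{\hat\omega}{\omega}$ or $\log\tr{\omega}{\hat\omega}$, then $\Box G\le C\,\tr{\omega}{\hat\omega}$, where $C$ depends only on $n$ and a bound for the curvature of $\hat\omega$. These are the pointwise computations of Aubin-Yau-Cao \cite{A,Y,Cao} and of the parabolic Schwarz lemma \cite{SoT1}.
\item[(B)] Suppose that a K\"ahler-Ricci flow on a coordinate ball satisfies $\Lambda^{-1}\oeuc\le\omega\le\Lambda\oeuc$ on a bounded time interval starting at $t_0$. Then on a smaller ball, and for $t\ge t_0+\ve$, each derivative of $g$ is bounded in terms of $\Lambda$, $\ve$, the balls and the interval. One may take $\ve=0$ if the bounds are also allowed to depend on the derivatives of $g(t_0)$ on the ball \cite[Corollary 1.2]{ShW}.
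\item[(C)] On a compact manifold or orbifold, the strictly parabolic equation (\ref{ma}) below has a smooth solution for a short time, for any smooth initial potential which defines a K\"ahler metric.
\end{enumerate}

The next lemma serves both before and after time $T$. Let $(M,\hat\omega)$ be either $(X,\omega_0)$ or $(Y,\oorb)$. Let $\Omega$ be a smooth volume form on $M$, and let $\theta_t$, $t_0\le t\le t_1$, be smooth closed real $(1,1)$-forms with $\ddt{}\theta_t=dd^c\log\Omega$. If
\begin{equation}\label{ma}
\ddt{\varphi}=\log\frac{\omega^n}{\Omega},\qquad \omega=\theta_t+dd^c\varphi>0,
\end{equation}
then $\omega$ solves the K\"ahler-Ricci flow. Call a function $\psi\le-1$, independent of $t$, a \emph{barrier} if
\[
\theta_t+dd^c\psi\ge c\,\hat\omega\quad\text{for } t_0\le t\le t_1,
\]
and either $\psi\equiv-1$, or $\psi$ is smooth on $Y'$ and tends to $-\infty$ at $M\setminus Y'$. In the second case the inequality is required on $Y'$. Put
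\[
F=\log\max\big(\tr{\hat\omega}{\omega},\ \tr{\omega}{\hat\omega}\big),\qquad\text{so that}\qquad e^{-F}\hat\omega\le\omega\le e^F\hat\omega .
\]

\begin{lemma}\label{lemmac2}
Let $\varphi$ be a smooth solution of (\ref{ma}) on $M\times[t_0,S)$, $S\le t_1$, with $|\varphi|\le K$, and let $\psi$ be a barrier. There is a constant $C$, depending only on $K$, $c$, $\hat\omega$, $\Omega$ and $t_1-t_0$, such that:
\begin{enumerate}
\item[(i)] if $F\le K|\psi|$ at $t=t_0$, then $F\le C|\psi|$ for all $t$;
\item[(ii)] in any case, $(t-t_0)F\le C|\psi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=1$ in case (i) and $\tau=t-t_0$ in case (ii). Let $G$ be either of the functions in (A), and set
\[
Q=\tau G-A(\varphi-\psi)
\]
for a constant $A\ge\max(K,2)$. It suffices to bound $Q$ from above. At $t=t_0$ we have $Q\le AK$. For $S'<S$, the maximum of $Q$ on $M\times[t_0,S']$ is attained at a point where $\psi$ is finite, and we may assume that $t>t_0$ there.

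Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ with respect to $\hat\omega$. Since $|G|\le\log n+\sum|\log\lambda_j|$, fact (A) gives
\[
\Box(\tau G)\le\log n+\sum_j\Big(|\log\lambda_j|+\frac{C_1}{\lambda_j}\Big),
\]
with $C_1$ independent of $A$. On the other hand,
\[
\Box(\varphi-\psi)=\log\frac{\omega^n}{\Omega}-n+\tr{\omega}{(\theta_t+dd^c\psi)}\ge\sum_j\Big(\log\lambda_j+\frac{c}{\lambda_j}\Big)-C.
\]
Choose $A$ with $Ac\ge C_1+1$. At the maximum point $\Box Q\ge0$, and so
\[
\sum_j\Big(A\log\lambda_j-|\log\lambda_j|+\frac1{\lambda_j}\Big)\le C.
\]
Each summand is bounded below and tends to $+\infty$ as $\lambda_j\to0$ or $\lambda_j\to\infty$. Hence every $|\log\lambda_j|$ is bounded at this point, and $Q\le C$.
\end{proof}

The following proposition contains part (i) of Theorem \ref{main}.

\begin{proposition}\label{proplimit}
As $t\to T^-$, $\omega(t)$ converges in $C^\infty_{\mathrm{loc}}(Y')$ to a K\"ahler metric $\omega_T=\oorb+dd^cv_T$, where $v_T$ is smooth and bounded on $Y'$. For some $N\ge2$,
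\begin{equation}\label{poly}
c\,r^N\oeuc\le\omega_T\le Cr^{-N}\oeuc\quad\text{on }\ov B\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
On $X$ put $\theta_t=(1-\frac tT)\omega_0+\frac tT\theta$ for $0\le t\le T$. By (\ref{condition}) and the $\partial\ov\partial$-lemma, there is a smooth volume form $\Omega$ with $dd^c\log\Omega=(\theta-\omega_0)/T$. Then $\varphi(t)=\int_0^t\log(\omega(s)^n/\Omega)\,ds$ solves (\ref{ma}). Since $(1-\frac tT)\omega_0\le\theta_t\le C\omega_0$, the maximum principle gives
\[
n\int_0^t\log\Big(1-\frac sT\Big)ds-Ct\le\varphi\le Ct .
\]
Thus $\varphi$ is uniformly bounded.

Choose $b\in(0,1]$ with $b\theta\le\omega_0$. Then $\theta_t\ge b\theta$, so $\psi=b(f+\sigma)-1$ is a barrier by (\ref{theta}) and (\ref{barrier}). Lemma \ref{lemmac2}(i) gives $F\le C(1+|\sigma|)$. By (B), all derivatives of $\omega(t)$, and hence of $\dot\varphi$, are uniformly bounded on compact subsets of $Y'$. So $\varphi(t)$ converges in $C^\infty_{\mathrm{loc}}(Y')$ to a bounded function $\varphi_T$, and we set $v_T=\varphi_T-f$. The bound on $F$ shows that $\omega_T$ is K\"ahler and, together with Lemma \ref{lemmalocal}, gives (\ref{poly}).
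\end{proof}

\section{Estimates near the divisors}\label{sectnear}

We need only one further estimate for the flow on $X$.

\begin{lemma}\label{lemmaradial}
For $0\le t<T$ we have $|V|^2_{g(t)}\le Cr$ on $\ov B\setminus\{0\}$. The same bound holds for $g_T$.
\end{lemma}

\begin{proof}
Let $W$ be a nowhere vanishing local holomorphic vector field. The Ricci terms in the time derivative and in the Laplacian of $|W|_g^2$ cancel, leaving $\Box|W|_g^2=-|\nabla W|_g^2$. By the Cauchy-Schwarz inequality,
\[
\Box\log|W|_g^2=-\frac{|\nabla W|_g^2}{|W|_g^2}+\frac{\big|\partial|W|_g^2\big|_g^2}{|W|_g^4}\le0 .
\]
Now let $e$ be a constant $(1,0)$ vector field of Euclidean length one, and let $\ve>0$. Since $\log r^2$ is plurisubharmonic, the function
\[
Q=\log\big(|V|_g^2\,|e|_g^2\big)+\ve\log r^2
\]
satisfies $\Box Q\le0$ on $B\setminus\{0\}$.

By Lemma \ref{lemmalocal}, $|V|^2_{g_0}|e|^2_{g_0}\le Cr^{2k-2}\le C$. Thus $Q\le C$ at $t=0$. For each $S<T$ the metrics $g(t)$, $t\le S$, are bounded by a multiple of $g_0$, so $Q\to-\infty$ as $r\to0$, uniformly for $t\le S$. On $\partial B$ we have $Q\le C$ by Proposition \ref{proplimit}. The maximum principle now gives $Q\le C$, with $C$ independent of $S$, $e$ and $\ve$. Letting $\ve\to0$, we obtain $|V|^2_g|e|^2_g\le C$. At a given point $z$, the choice $e=z/r$ yields $|V|_g^4\le Cr^2$.
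\end{proof}

The function $u_T=\rho+v_T$ is a bounded potential for $\omega_T$ on $\ov B\setminus\{0\}$. It therefore extends across the origin as a plurisubharmonic function, which we still call $u_T$.

\begin{proposition}\label{propholder}
$u_T$ is H\"older continuous on $\ov B$ with exponent $\alpha=1/(4N)$. In particular, $v_T$ extends continuously to $Y$.
\end{proposition}

\begin{proof}
Fix a unit vector $e\in\mathbb{C}^n$ and consider $w(\zeta)=u_T(\zeta e)$ on the unit disk. By Lemma \ref{lemmaradial},
\[
0\le w_{\zeta\ov\zeta}=|\zeta|^{-2}|V|^2_{g_T}\le C|\zeta|^{-1}\qquad\text{for }\zeta\ne0 .
\]
The right side lies in $L^{4/3}$ of the disk. Hence the Newtonian potential of the function $4w_{\zeta\ov\zeta}$ is bounded in $W^{2,4/3}\subset C^{1/2}$, independently of $e$. On the punctured disk it differs from $w$ by a uniformly bounded harmonic function, which extends across $0$. Thus $w$ is bounded in $C^{1/2}$ on $\{0<|\zeta|\le1/2\}$, independently of $e$. Its limit at $0$ equals $w(0)=u_T(0)$, because $w$ is subharmonic on the whole disk. We conclude that
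\begin{equation}\label{origin}
|u_T(z)-u_T(0)|\le Cr^{1/2}\quad\text{on }\ov B.
\end{equation}

Next, $u_T$ is bounded and its Euclidean Laplacian is $O(r^{-N})$ by (\ref{poly}). The interior gradient estimate for Poisson's equation, on balls of radius $r/2$, gives $|\nabla u_T|\le Cr^{-N}$.

Let $z,z'\in\ov B$ with $s=|z-z'|\le1$, and put $R=s^{1/(2N)}\ge s$. If the segment from $z$ to $z'$ misses $B_R$, then $|u_T(z)-u_T(z')|\le CsR^{-N}=Cs^{1/2}$. Otherwise $|z|,|z'|\le2R$, and (\ref{origin}) gives $|u_T(z)-u_T(z')|\le CR^{1/2}=Cs^\alpha$.
\end{proof}

\section{Continuing the flow on the orbifold}\label{sectflow}

In this section we prove part (iv) of Theorem \ref{main}. For $t\ge T$ put $\theta'_t=\oorb-(t-T)\Ric(\oorb)$, and fix $T'>T$ such that $\frac12\oorb\le\theta'_t\le2\oorb$ for $t\in[T,T']$. Consider on $Y$ the equation
\begin{equation}\label{maY}
\ddt v=\log\frac{\omega^n}{\oorb^n},\qquad\omega=\theta'_t+dd^cv>0,
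\end{equation}
which has the form (\ref{ma}). If two solutions have metrics $g$ and $\tilde g$, their difference $w$ satisfies
\begin{equation}\label{linear}
\ddt w=a^{i\ov j}w_{i\ov j},\qquad (a^{i\ov j})=\int_0^1\big(sg+(1-s)\tilde g\big)^{-1}ds>0 .
\end{equation}
By the maximum principle, $\sup_Y|w|$ is nonincreasing on any time interval on which both solutions are smooth.

\begin{proposition}\label{propflow}
Equation (\ref{maY}) has a solution $v\in C^0(Y\times[T,T'])$ with $v(T)=v_T$ which is smooth away from the points $(y_i,T)$. On any interval $[T,T'')$ there is at most one continuous solution which has initial value $v_T$ and is smooth for $t>T$.
\end{proposition}

\begin{proof}
If $w$ is the difference of two such solutions, then $\sup_Y|w|$ is nonincreasing for $t>T$ and tends to zero as $t\to T^+$. This proves uniqueness.

For existence we mollify the initial data. Let $\eta_\ve$ be a radial mollifier supported in $B_\ve$, with $\ve$ small. Define
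\[
v_{T,\ve}=\chi\cdot(u_T*\eta_\ve)+(1-\chi)u_T-\rho
\]
in the charts, and $v_{T,\ve}=v_T$ elsewhere. These are smooth orbifold functions. As $\ve\to0$ they converge to $v_T$ uniformly on $Y$, by Proposition \ref{propholder}, and smoothly outside the balls $B_{1/4}$.

We claim that, for small $\ve$, the forms $\omega_{T,\ve}=\oorb+dd^cv_{T,\ve}$ are K\"ahler and satisfy (\ref{poly}) with constants independent of $\ve$. This needs checking only on $B_{1/4}$, where $\omega_{T,\ve}=dd^c(u_T*\eta_\ve)$. Since $u_T$ is plurisubharmonic, the lower bound in (\ref{poly}) holds on all of $B$ in the sense of currents. Hence $\omega_{T,\ve}\ge c\,(r^N*\eta_\ve)\,\oeuc>0$, and $r^N*\eta_\ve\ge r^N$ by convexity. For $r\ge2\ve$ the upper bound follows from that in (\ref{poly}). For $r\le2\ve$ we differentiate the mollifier and obtain $\omega_{T,\ve}\le C\ve^{-2}\oeuc\le4Cr^{-2}\oeuc$. This proves the claim.

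Let $v_\ve$ be the smooth solution of (\ref{maY}) with $v_\ve(T)=v_{T,\ve}$, given by (C). For as long as it exists in $[T,T']$, the maximum principle gives
\[
|v_\ve|\le\sup_Y|v_{T,\ve}|+n(T'-T)\log2\le C.
\]
Both $-1$ and $\frac12\sigma-1$ are barriers, the latter by (\ref{barrier}). We apply Lemma \ref{lemmac2}, followed by (B), three times.
\begin{enumerate}
\item[(a)] Part (i) with $\psi=-1$ gives bounds on all of $Y$, depending on $\ve$. So $v_\ve$ exists on all of $[T,T']$.
\item[(b)] Part (i) with $\psi=\frac12\sigma-1$ applies with $K$ independent of $\ve$, by the claim. It bounds the metrics, their inverses and all their derivatives on compact subsets of $Y'\times[T,T']$, independently of $\ve$.
\item[(c)] Part (ii) with $\psi=-1$ gives the same uniform bounds on compact subsets of $Y\times(T,T']$.
\end{enumerate}
Finally, $|v_\ve-v_{\ve'}|\le\sup_Y|v_{T,\ve}-v_{T,\ve'}|$ by (\ref{linear}). So $v_\ve$ converges uniformly on $Y\times[T,T']$ to a continuous function $v$. By (b) and (c), the convergence is smooth away from the points $(y_i,T)$, and $v$ solves (\ref{maY}) there.
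\end{proof}

The metrics $\omega(t)=\theta'_t+dd^cv$ solve the orbifold K\"ahler-Ricci flow for $T<t\le T'$, and converge to $\omega_T$ in $C^\infty_{\mathrm{loc}}(Y')$ as $t\to T^+$. We extend this smooth solution to its maximal interval $(T,T_Y)$.

The resulting flow does not depend on our choices. Indeed, suppose that other choices lead to $\omega_T=\tilde\omega_{\mathrm{orb}}+dd^c\tilde v_T$. Then $q=v_T-\tilde v_T$ is continuous and $dd^cq=\tilde\omega_{\mathrm{orb}}-\oorb$ on $Y'$, so $q$ is a smooth orbifold function. The function $v-q-(t-T)\log(\tilde\omega_{\mathrm{orb}}^n/\oorb^n)$ solves the corresponding equation with initial value $\tilde v_T$, and it defines the same metrics $\omega(t)$. This completes the proof of (iv).

\section{Lengths of paths near the orbifold points}\label{sectpaths}

From now on we write $g(T)=g_T$. On $\ov B\times[T,T']$ define
\[
u=\rho+(t-T)\log\det(\rho_{i\ov j})+v.
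\]
This function is continuous, and smooth except at $(0,T)$. By (\ref{maY}) it satisfies
\begin{equation}\label{flat}
\omega(t)=dd^cu,\qquad \ddt u=\log\det(u_{i\ov j}),\qquad u(\cdot,T)=u_T .
\end{equation}

\begin{lemma}\label{lemmatranslate}
For $z,z'\in\ov{B_{1/2}}$ and $t\in[T,T']$ we have $|u(z,t)-u(z',t)|\le C|z-z'|^\alpha$.
\end{lemma}

\begin{proof}
Fix $h\in\mathbb{C}^n$ with $|h|\le1/4$, and let $w(z,t)=u(z+h,t)-u(z,t)$ on $\ov{B_{1/2}}\times[T,T']$. Both terms solve the evolution equation in (\ref{flat}), so for $t>T$ the continuous function $w$ solves an equation of the form (\ref{linear}). At $t=T$ we have $|w|\le C|h|^\alpha$ by Proposition \ref{propholder}. On $\partial B_{1/2}$ we have $|w|\le C|h|$, since $u$ is smooth on $\{1/4\le r\le3/4\}\times[T,T']$. By the maximum principle $|w|\le C|h|^\alpha$ everywhere. This proves the lemma when $|z-z'|\le1/4$, and the remaining case holds because $u$ is bounded.
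\end{proof}

We now turn this into a bound on lengths, following \cite{Li}. We use the averaging proof of Morrey's lemma, which allows the paths to avoid the origin.

\begin{lemma}\label{lemmapaths}
For $t\in[T,T']$, any two points $z,z'\in\ov{B_{1/10}}\setminus\{0\}$ are joined by a path in $B\setminus\{0\}$ of $g(t)$-length at most $C|z-z'|^{\alpha/2}$.
\end{lemma}

\begin{proof}
Fix $t$ and put $H=\sum_ju_{j\ov j}$ on $B\setminus\{0\}$, so that $\omega(t)\le H\oeuc$. Write $B(z,s)$ for the Euclidean ball of radius $s\le1/5$ about $z$. Integrals and averages are taken with respect to Lebesgue measure. Let $\xi\ge0$ be a cut-off function, equal to $1$ on $B(z,s)$ and supported in $B(z,2s)\subset B_{1/2}$, with $|\nabla^2\xi|\le Cs^{-2}$. Since $u$ is subharmonic on all of $B$, Lemma \ref{lemmatranslate} gives
\[
\int_{B(z,s)}H\le\int\big(u-u(z)\big)\sum_j\xi_{j\ov j}\le Cs^{2n-2+\alpha},
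\qquad\text{and so}\qquad \avg_{B(z,s)}\sqrt H\le Cs^{\alpha/2-1}.
\]
Let $\ell(z,x)$ be the $g(t)$-length of the straight segment from $z$ to $x$. This segment misses the origin for almost every $x$, and then $\ell(z,x)\le C|x-z|\int_0^1\sqrt H(z+\lambda(x-z))\,d\lambda$. By Fubini's theorem,
\[
\avg_{x\in B(z,s)}\ell(z,x)\le Cs\int_0^1\avg_{B(z,\lambda s)}\sqrt H\;d\lambda\le Cs\int_0^1(\lambda s)^{\alpha/2-1}d\lambda\le Cs^{\alpha/2}.
\]
The same holds with $z'$ in place of $z$. Take $s=|z-z'|$. The set $B(z,s)\cap B(z',s)$ fills a fixed fraction of each of the two balls. It therefore contains a point $x$ for which both segments miss the origin and $\ell(z,x)+\ell(z',x)\le Cs^{\alpha/2}$.
\end{proof}

\section{The metric completion and Gromov-Hausdorff convergence}\label{sectgh}

In this section we prove parts (ii), (iii) and (v) of Theorem \ref{main}. For $t\in[0,T']$, let $d_t$ be the distance function of the Riemannian manifold $(Y',g(t))$, defined using paths in $Y'$. In particular $d_T=d_{g_T}$. For $0<\delta\le1/10$, let $P_i(\delta)\subset Y'$ be the image of $\ov{B_\delta}\setminus\{0\}$ under the chart at $y_i$.

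\begin{lemma}\label{lemmadiam}
There is a constant $C$ such that, for each $\delta$ and all $t$ sufficiently close to $T$ (depending on $\delta$),
\[
\diam_{d_t}P_i(\delta)\le C\delta^{\alpha/2},\qquad i=1,\dots,p.
\]
\end{lemma}

\begin{proof}
For $t\ge T$ this follows from Lemma \ref{lemmapaths}. Suppose that $t<T$. Choose finitely many points of $\partial B_\delta$ such that every point of $\partial B_\delta$ is joined to one of them by a path in $\partial B_\delta$ of $g_T$-length at most $\delta$. Join each pair of the chosen points by the path given by Lemma \ref{lemmapaths} at time $T$. All these paths lie over one compact subset of $Y'$, on which $g(t)\le2g_T$ for $t$ close to $T$. For such $t$, the image of $\partial B_\delta$ has $d_t$-diameter at most $C\delta^{\alpha/2}$. By Lemma \ref{lemmaradial}, every point of $\ov{B_\delta}\setminus\{0\}$ is joined to $\partial B_\delta$ by a radial segment of $g(t)$-length at most $C\int_0^\delta r^{-1/2}dr=2C\delta^{1/2}$.
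\end{proof}

\begin{proof}[Proof of part (ii)]
Every point of $Y$ has neighborhoods $U$ for which $\diam_{d_T}(U\cap Y')$ is arbitrarily small. This is clear at points of $Y'$, and at $y_i$ it is Lemma \ref{lemmadiam} with $t=T$. Hence $d_T$ has a unique continuous extension to $Y\times Y$, which is symmetric, vanishes on the diagonal and satisfies the triangle inequality.

Let $x\neq x'$ be points of $Y$. Choose a small closed coordinate annulus centered at $x$ which lies in $Y'$ and separates $x$ from $x'$. Every path from a point near $x$ to a point near $x'$ crosses this annulus, on which $g_T$ is uniformly positive. So $d_T(x,x')>0$, and $d_T$ is a metric.

The identity $Y\to(Y,d_T)$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. Thus $(Y,d_T)$ is compact and contains $(Y',d_{g_T})$ as a dense subspace, so it is the completion. Any extension of $d_{g_T}$ inducing the topology of $Y$ is continuous on $Y\times Y$, and therefore equals $d_T$.
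\end{proof}

\begin{proof}[Proof of parts (iii) and (v)]
The complement of $Y'$ in $X$ or in $Y$ has real codimension at least two. So for $t\ne T$, any path with endpoints in $Y'$ can be moved into $Y'$ with an arbitrarily small increase of its $g(t)$-length. It follows that the completion of $(Y',d_t)$ is $(X,g(t))$ for $t<T$ and $(Y,g(t))$ for $t>T$. In view of (ii), both statements will follow if we show that
\begin{equation}\label{uniform}
\sup_{Y'\times Y'}|d_t-d_T|\to0\quad\text{as }t\to T.
\end{equation}

Fix $\delta$, and let $K_\delta\subset Y'$ be the compact set obtained by removing from $Y$ the images of the open balls $B_\delta$. By (i) and (iv), for $t$ close to $T$ we have
\[
(1+\delta)^{-2}g_T\le g(t)\le(1+\delta)^2g_T\quad\text{on }K_\delta .
\]
Given a path in $Y'$, follow it until it first meets some $P_i(\delta)$, jump to its last point in that set, and continue in the same way. There are at most $p$ jumps, and the arcs that remain lie in $K_\delta$. By Lemma \ref{lemmadiam}, the two ends of each jump are within distance $C\delta^{\alpha/2}$ for both $d_t$ and $d_T$. Taking the infimum over paths, we obtain
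\[
d_t\le(1+\delta)d_T+pC\delta^{\alpha/2},\qquad d_T\le(1+\delta)d_t+pC\delta^{\alpha/2}
\]
for all $t$ close to $T$. Since $d_T$ is bounded and $\delta$ is arbitrarily small, (\ref{uniform}) follows. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
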